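\documentclass{amsart}

\usepackage{a4wide,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{example}{Example}

\def\nt{\widetilde{\nabla}}
\def\Rt{\widetilde{R}}
\def\M{\widetilde{M}}
\def\R{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Higher order parallel hypersurfaces in Riemannian homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the higher order parallel hypersurfaces which are not
parallel, in all locally homogeneous Riemannian manifolds of all
dimensions. Up to a Riemannian factor shared with the ambient space,
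such a hypersurface is locally a curve with polynomial geodesic
curvature in a surface of constant curvature, or the Hopf-cylinder
over such a curve in a Bianchi-Cartan-Vranceanu space. As a
consequence, we obtain all higher order parallel surfaces in
three-dimensional homogeneous spaces and all higher order parallel
hypersurfaces in symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction}

A connected Riemannian manifold is locally homogeneous if any point
can be mapped to any other one by an isometry between neighbourhoods
of these points. In dimension three, the simply connected homogeneous
spaces are the real space forms, the spaces with 4-dimensional
isometry group, which are described locally by the
Bianchi-Cartan-Vranceanu (BCV) metrics, and a large family of Lie
groups with left-invariant metric and 3-dimensional isometry group,
such as $\mathrm{Sol}_3$. No comparable list exists in arbitrary
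dimension.\medskip

A hypersurface with second fundamental form $h$ is called parallel if
$\nabla h=0$, and $k$-parallel, or higher order parallel, if
$\nabla^kh=0$. The second condition is strictly weaker, as the
cylinder over a Cornu spiral shows. Dillen found all $k$-parallel
hypersurfaces of real space forms in \cite{D1}, \cite{D2} and
\cite{D3}. Dillen and Van der Veken treated the Heisenberg group in
\cite{DV}, and Van der Veken treated all BCV spaces in \cite{V}. Later,
Kath and Nagy \cite{KN} proved a splitting theorem for $k$-parallel
submanifolds of any codimension in real space forms. They also showed
that a $k$-parallel submanifold of a locally symmetric space is
intrinsically locally symmetric, and that its second fundamental form
can vary only along its Euclidean factor.\medskip

For other homogeneous spaces, the results known to us concern the case
$k=1$. Parallel surfaces in three-dimensional homogeneous spaces are
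the subject of \cite{BDI}, \cite{IV1} and \cite{IV2}; see \cite{Ts} and
\cite{MS} for the totally geodesic ones. In arbitrary dimension,
Nikolayevsky \cite{Ni} determined the homogeneous spaces which admit a
totally geodesic hypersurface. Further results are collected in the
survey \cite{C}.\medskip

In this article we remove from the classification in \cite{V} both the
restriction on the isometry group and the restriction on the
dimension. We prove that in an arbitrary locally homogeneous space, a
$k$-parallel hypersurface which is not parallel forces the space to
split off, locally, a surface of constant curvature or a BCV space.
The hypersurface is then the product of the remaining factor with a
curve of polynomial curvature, or with the Hopf-cylinder over such a
curve (Theorem \ref{main}). In particular, in a locally irreducible
space of dimension at least four, $\nabla^kh=0$ implies $\nabla h=0$
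(Corollary \ref{cor1}). No completeness is assumed. We do not classify
the parallel hypersurfaces of a general homogeneous space, but in
dimension three and in symmetric spaces we obtain lists which include
them (Corollaries \ref{cor2} and \ref{cor3}).\medskip

Since no formula for the ambient curvature is available, the proof
rests on two general consequences of homogeneity. First, the components
of the curvature tensor along geodesics and flat factors of the
hypersurface have bounded analytic continuations. This determines $h$
(Proposition \ref{normalform}). Second, there are Killing fields in
every direction. These produce the splitting of the ambient space
(Proposition \ref{splitting}).

\section{Locally homogeneous spaces}

\subsection{Killing fields and homogeneous structures}
Throughout, $\M$ is a locally homogeneous Riemannian manifold with Levi
Civita connection $\nt$. We put
$\Rt(X,Y)=[\nt_X,\nt_Y]-\nt_{[X,Y]}$ and
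$\Rt(X,Y,Z,W)=\langle\Rt(X,Y)Z,W\rangle$. We use the following
classical result.

\begin{theorem}\label{AS} \cite{AS}, \cite{No2}, \cite{Tr}
Every point of $\M$ has a neighbourhood on which
\begin{itemize}
\item[(i)] the Killing fields span every tangent space;
\item[(ii)] there is a tensor field $\Gamma$, assigning to a vector $X$
a skew-symmetric endomorphism $\Gamma_X$, such that
$\nt_X\Gamma=\Gamma_X\cdot\Gamma$ and $\nt_X\Rt=\Gamma_X\cdot\Rt$.
\end{itemize}
Here the dot denotes the action of an endomorphism on tensors as a
derivation.
\end{theorem}

For a Killing field $K$, the endomorphism $A_KZ=\nt_ZK$ is
skew-symmetric and satisfies
\begin{equation}\label{killing}
\nt_YA_K=\Rt(Y,K).
\end{equation}
We call a locally defined tensor field \emph{invariant} if the flows of
all local Killing fields preserve it. Invariant functions are locally
constant by (i). A unit eigenvector field for a simple eigenvalue of an
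invariant symmetric endomorphism is again invariant. Note also that the
factors of a locally homogeneous Riemannian product $N_1\times N_2$ are
locally homogeneous, because the tangential part of a Killing field
along a slice is a Killing field of that slice.

\subsection{Bianchi-Cartan-Vranceanu spaces}
Let $\kappa,\tau\in\R$ and $\delta=1+\frac{\kappa}{4}(x^2+y^2)$. We
write $\M^2(\kappa)$ for the domain $\{\delta>0\}\subseteq\R^2$ with the
metric $\delta^{-2}(dx^2+dy^2)$ of constant curvature $\kappa$. The BCV
space $\M^3(\kappa,\tau)$ is $\{\delta>0\}\times\R$ with the metric
\begin{equation}\label{bcv}
ds^2=\frac{dx^2+dy^2}{\delta^2}
+\left(dz+\tau\,\frac{y\,dx-x\,dy}{\delta}\right)^2 .
\end{equation}
It has constant curvature $\tau^2$ if $\kappa=4\tau^2$. The projection
$\pi:\M^3(\kappa,\tau)\to\M^2(\kappa)$ is a Riemannian submersion, and
the surfaces $\pi^{-1}(\gamma)$, with $\gamma$ a curve, are called
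\emph{Hopf-cylinders}. The field $e_3=\partial/\partial z$ is a unit
Killing field with $\nt_Xe_3=\tau\,X\times e_3$, see \cite{V}. We will
recognize these spaces by means of the following standard facts.

\begin{lemma}\label{ricci}
Suppose that $\dim\M=3$ and that the Ricci tensor has exactly two
distinct eigenvalues. Let $e$ be a local unit eigenvector field for the
simple one and let $L$ be the symmetric part of $X\mapsto\nt_Xe$. Then
$\nt_ee=0$ and one of the following holds:
\begin{itemize}
\item[(a)] $\M$ is locally isometric to a BCV space, with $e$
corresponding to $e_3$;
\item[(b)] there are a constant $\sigma>0$ and an invariant local
orthonormal frame $\{f_1,f_2,e\}$ with $Lf_1=\sigma f_1$ and
$Lf_2=-\sigma f_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The Ricci eigenvalues are constant, so the contracted Bianchi identity
reads $(\dv e)e+\nt_ee=0$. Hence $\dv e=0$ and $\nt_ee=0$. The
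invariant tensor $L$ is therefore trace-free and $Le=0$. If $L\neq0$,
we obtain (b).

If $L=0$, then $e$ is a unit Killing field and $\nt_Xe=\tau X\times e$,
where $\tau$ is constant by invariance. Locally, the metric is
$g_0+(dz+\eta)^2$, with $e=\partial/\partial z$ and with $g_0$ and $\eta$
defined on the surface of orbits. Moreover, $d\eta$ is $\pm2\tau$ times
the area form of $g_0$. By O'Neill's formula, the curvature of $g_0$
exceeds the sectional curvature of $e^\perp$ by $3\tau^2$, so it is a
constant $\kappa$. Choose coordinates with
$g_0=\delta^{-2}(dx^2+dy^2)$, oriented such that
$d\eta=-2\tau\delta^{-2}dx\wedge dy$. Then
$\eta-\tau\delta^{-1}(y\,dx-x\,dy)$ is closed. Adding a primitive of it
to $z$ gives \eqref{bcv}.
\end{proof}

\section{Hypersurfaces immersed in locally homogeneous spaces}

Let $M^n$, $n\geq2$, be a connected hypersurface immersed in
$\M^{n+1}$, with Levi Civita connection $\nabla$, curvature tensor $R$
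and local unit normal $\xi$. The second fundamental form $h$ and the
shape operator $S$ are given by $\nt_XY=\nabla_XY+h(X,Y)\xi$ and
$\nt_X\xi=-SX$. For tangent vectors, the equations of Gauss and Codazzi
are
\begin{gather}
R(X,Y,Z,W)=\Rt(X,Y,Z,W)+h(Y,Z)h(X,W)-h(X,Z)h(Y,W),\label{gauss}\\
C(X,Y,Z):=\Rt(X,Y,Z,\xi)=(\nabla_Xh)(Y,Z)-(\nabla_Yh)(X,Z).\label{codazzi}
\end{gather}
If $C=0$, then $\xi$ is an eigenvector of the Ricci tensor of $\M$.

We will use two consequences of the curvature identities repeatedly.
If all curvature operators at a point preserve an orthogonal splitting
of the tangent space, then the curvature tensor is the sum of its
restrictions to the two summands. If $X$ is a parallel vector field on
$M$, then $R(X,\cdot)=0$, so that $\nabla_X$ commutes with $\nabla$ on
tensor fields, and $\nabla_XR=0$ by the second Bianchi identity.\medskip

The next lemma allows us to argue at infinity, even if $M$ is only a
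small piece of a hypersurface.

\begin{lemma}\label{continuation}
Let $\phi:B\to M$ be a smooth map on a small ball $B\subset\R^r$ around
$0$. Let $E_1,\dots,E_n$ be a $\nabla$-parallel orthonormal frame along
$\phi$ with $\partial\phi/\partial x_a=E_a$ for $a\leq r$. Suppose that
the functions $h(E_i,E_j)$ are polynomials on $B$. Then the components
of $\Rt$ and $\nt\Rt$ in the frame $\{E_1,\dots,E_n,\xi\}$ extend to
bounded real analytic functions on $\R^r$.
\end{lemma}

\begin{proof}
The connection matrix $\omega_a(x)\in\mathfrak{so}(n+1)$ of $\nt_{E_a}$
in this frame has entries $0$ and $\pm h(E_a,E_i)$, so it is polynomial
in $x$. Let $y(x)$ be the vector of components of the pair
$(\Gamma,\Rt)$. The matrix of $\Gamma_{E_a}$ is a linear function
$\Gamma_a(y)\in\mathfrak{so}(n+1)$ of $y$, and Theorem \ref{AS} gives
$\partial y/\partial x_a=(\Gamma_a(y)-\omega_a(x))\cdot y$. For
arbitrary $x\in\R^r$, consider the initial value problem
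$$\frac{dz}{dt}=\sum_{a=1}^r x_a\bigl(\Gamma_a(z)-\omega_a(tx)\bigr)\cdot z,
\qquad z(0)=y(0).$$
Its right hand side is polynomial in $(t,x,z)$. It is orthogonal to
$z$, since $\mathfrak{so}(n+1)$ acts skew-symmetrically on tensors.
Hence the solution $z(t,x)$ has norm $\|y(0)\|$, exists for all $t$, and
is analytic in $(t,x)$. For $x\in B$, uniqueness gives $z(t,x)=y(tx)$ on
$[0,1]$. Thus $z(1,x)$ is a bounded analytic extension of $y$. Finally,
the components of $\nt\Rt$ are quadratic polynomials in $y$.
\end{proof}

We also need a way to extend parallel subbundles away from $M$.

\begin{lemma}\label{flow}
Let $\cF\subseteq T\M|_M$ be a subbundle which is $\nt$-parallel along
$M$. Let $K$ be a Killing field, transversal to $M$ at $q$, such that
$A_K\cF\subseteq\cF$. Then the flow of $K$ extends $\cF$ to a parallel
distribution on a neighbourhood of $q$ in $\M$.
\end{lemma}

\begin{proof}
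If $\varphi_t$ is the flow, then $(x,t)\mapsto\varphi_t(x)$ is a
diffeomorphism near $(q,0)\in M\times\R$. Put
$\cF_{\varphi_t(x)}=d\varphi_t(\cF_x)$. The maps $\varphi_t$ are
isometries preserving $K$, so $\cF$ is parallel along each
$\varphi_t(M)$ and is preserved by $A_K$ everywhere. It is spanned by
vector fields $Z$ with $[K,Z]=0$, and for these $\nt_KZ=A_KZ\in\cF$.
\end{proof}

\section{Parallel and higher order parallel hypersurfaces}

Recall that $M$ is \emph{$k$-parallel} if $\nabla^kh=0$ and
\emph{parallel} if $\nabla h=0$. These conditions do not depend on the
sign of $\xi$. We call a curve in a surface a \emph{polynomial spiral of
degree $d$} if its geodesic curvature is a polynomial of degree $d\geq1$
in the arc length. The non-parallel hypersurfaces in the earlier
classifications are as follows.

\begin{theorem}\label{dillen} \cite{D1}, \cite{D2}, \cite{D3}
Locally, the only non-parallel $k$-parallel hypersurfaces of real space
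forms are the cylinders in Euclidean space, and the Hopf-cylinders in a
three-dimensional sphere, over polynomial spirals of degree less than
$k$.
\end{theorem}

\begin{theorem}\label{veken} \cite{V}
If $\kappa\neq4\tau^2$, the only non-parallel $k$-parallel surfaces in
$\M^3(\kappa,\tau)$ are open parts of Hopf-cylinders over polynomial
spirals of degree less than $k$.
\end{theorem}

The proof of Theorem \ref{main} will not use these results.\medskip

For the rest of this section and in the next one, $M$ is $k$-parallel
and simply connected. The latter can be arranged by passing to the
universal covering. Let $\cP\subseteq TM$ be the bundle spanned by the
parallel vector fields. Fix $q_0\in M$ and functions $x_1,\dots,x_m$,
vanishing at $q_0$, whose gradients $E_1,\dots,E_m$ form a parallel
orthonormal frame of $\cP$. A flat bundle over $M$ is spanned by
parallel sections, and therefore
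\begin{equation}\label{noflat}
\text{$\cP^\perp$ has no non-zero parallel subbundle on which $R$ vanishes.}
\end{equation}

For locally symmetric ambient spaces, the next lemma is essentially
contained in \cite{KN}. The construction of the vector field $Z$ in its
proof follows an idea of Nomizu and Ozeki \cite{NO} and Tanno
\cite{Ta}, with Lemma \ref{continuation} taking the place of
completeness.

\begin{lemma}\label{polynomial}
There are parallel symmetric tensor fields $h_\mu$, indexed by
multi-indices with $|\mu|<k$, such that $h=\sum_\mu x^\mu h_\mu$.
\end{lemma}

\begin{proof}
For a tensor field $T$, put $\partial_aT=\nabla_{E_a}T$ and
$(\nabla'T)(X,\dots)=(\nabla_{X'}T)(\dots)$, where $X'$ is the component
of $X$ in $\cP^\perp$. The operators
$\partial_1,\dots,\partial_m,\nabla'$ commute, and any composition of
$k$ of them annihilates $h$. It suffices to prove that $\nabla'h=0$.
Indeed, the non-zero derivatives $\partial^\mu h$ of highest order are
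then parallel, and we can subtract the terms
$x^\mu\partial^\mu h/\mu!$ from $h$ and continue by induction.

Suppose that $\nabla'h\neq0$. Choose a non-zero tensor
$P=\partial^\mu(\nabla')^jh$ with $j\geq1$ and $|\mu|+j$ maximal. Then $P$
is parallel and $P=\nabla'T$, where $T=\partial^\mu(\nabla')^{j-1}h$. The
form $\langle P(X,\dots),P(Y,\dots)\rangle$ is parallel, non-zero and
positive semi-definite, and its kernel contains $\cP$. Let
$\cB\subseteq\cP^\perp$ be its eigenbundle for an eigenvalue $c>0$, and
define a section $Z$ of $\cB$ by
$c\langle Z,X\rangle=\langle T,P(X,\dots)\rangle$ for $X\in\cB$.
Differentiation gives
$$\nabla_YZ=Y\qquad\text{for }Y\in\cB.$$

Let all arguments now lie in the parallel bundle $\cB$. We obtain
$R(X,Y)Z=0$ and, differentiating once more,
$(\nabla_WR)(X,Y)Z=-R(X,Y)W$. The second Bianchi identity then yields
$\nabla_ZR=-2R$ on $\cB$. So $R$ vanishes on $\cB$ at the zeros of $Z$.

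At any other point $q$, put $s=\|Z(q)\|$ and let $\gamma$ be the geodesic
of $M$ with $\gamma'(0)=Z(q)/s$. It stays tangent to $\cB$, and
$Z=(s+t)\gamma'(t)$ along it. Each component $f$ of $R|_\cB$ in a
parallel frame along $\gamma$ satisfies $(s+t)f'=-2f$, that is,
$$(s+t)^2f(t)=s^2f(0)$$
for small $t$. The components of $h$ in such a frame are polynomials in
$t$, because $\nabla^kh=0$. By Lemma \ref{continuation} and
\eqref{gauss}, $f$ extends analytically to $\R$. The identity persists,
and $t=-s$ gives $f(0)=0$. Hence $R$ vanishes on $\cB$ everywhere,
contrary to \eqref{noflat}.
\end{proof}

\section{The second fundamental form}

We start with an algebraic lemma. For two variables it is a form of a
theorem of Dillen \cite{D4}. We include a proof of the version we need.

\begin{lemma}\label{hessian}
Let $f$ be a polynomial of degree $d\geq3$ on $\R^n$ such that all
$2\times2$ minors of $\Hess f$ are constant. Then there are orthonormal
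linear coordinates $(u,v,\dots)$, a polynomial $f_0$ and a constant
$\tau$ such that $f-f_0(u)-\tau uv$ is linear.
\end{lemma}

\begin{proof}
The Hessian of the leading homogeneous part $f_d$ has rank at most one.
Where $\grad f_d\neq0$, its image is spanned by $\grad f_d$, by Euler's
identity. So the direction of $\grad f_d$ is locally constant, and
$f_d=cu^d$ in suitable orthonormal coordinates
$(u,y)\in\R\times\R^{n-1}$.

Fix $y$ and put $g(u,t)=f(u,ty)$. Then $\det\Hess g$ is constant. We
claim that the only monomials involving $t$ which can occur in $g$ are
$t$ and $ut$. Suppose otherwise, and let $w$ be the minimum of $(d-a)/b$
over the monomials $u^at^b$ of $g$ with $b\geq1$. All of these satisfy
$a+b<d$, and one of them has $a\geq2$ or $b\geq2$. Hence $1<w<d-1$.

Give $u$ weight $1$ and $t$ weight $w$. All monomials of $g$ have weight
at most $d$. The part $G$ of weight $d$ contains $cu^d$ and at least one
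other term, so
$$G=c_0u^at^b+c_1u^{a'}t^{b'}+\cdots,\qquad c_0c_1\neq0,\quad
a<a'<\cdots,\quad b>b'\geq0.$$
Now $\det\Hess G$ is the part of $\det\Hess g$ of weight $2(d-1-w)>0$,
and therefore vanishes. If $a\geq1$, the coefficient of $u^{2a-2}$ in it
is $c_0^2ab(1-a-b)t^{2b-2}\neq0$. If $a=0$, then $b=d/w>1$ and
$a'=w(b-b')>1$, and the coefficient of $u^{a'-2}$ is
$c_0c_1a'(a'-1)b(b-1)t^{b+b'-2}\neq0$. This contradiction proves the
claim.

Since $y$ was arbitrary, $f(u,y)=f(u,0)+u\,\ell_1(y)+\ell_0(y)$ for
linear forms $\ell_0$ and $\ell_1$. It remains to choose $v$ such that
$\ell_1=\tau v$.
\end{proof}

\begin{proposition}\label{normalform}
Let $M$ be a simply connected $k$-parallel hypersurface of $\M$ which is
not parallel. Then
\begin{equation}\label{h}
h=p(u)\,du\otimes du+\tau\,(du\otimes dv+dv\otimes du),
\end{equation}
where $p$ is a polynomial with $1\leq\deg p<k$, $\tau$ is a constant, and
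$u$ and $v$ are functions whose gradients $U$ and $V$ are parallel and
orthonormal. If $\tau=0$, the function $v$ is omitted and we put $V=0$.
In particular, $C=0$.
\end{proposition}

\begin{proof}
Write $h=\sum x^\mu h_\mu$ and $S=\sum x^\mu S_\mu$ as in Lemma
\ref{polynomial}. Since $M$ is not parallel, $m\geq1$. Use
$x=(x_1,\dots,x_m)$ as coordinates near $q_0$ on the leaf of $\cP$
through $q_0$. As $R(E_a,E_b)=0$, we can complete $E_1,\dots,E_m$ to a
parallel orthonormal frame of $TM$ along this piece of the leaf. The
frame identifies the tangent spaces with $\R^n$, the bundle $\cP$ with
$\R^m$, and the $S_\mu$ with constant matrices. The components of $R$
are constant as well.

By Lemma \ref{continuation} and analytic continuation, \eqref{gauss} and
\eqref{codazzi} hold for all $x\in\R^m$, with bounded components of
$\Rt$. Bounded polynomials are constant, and hence
\begin{equation}\label{constant}
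\text{the $2\times2$ minors of $S(x)$ and the components of $C$ are constant.}
\end{equation}
Let $I\subseteq\R^n$ be the sum of the images of the $S_\mu$ with
$\mu\neq0$.\medskip

\emph{Step 1: $S_\mu$ vanishes on $\cP^\perp$ for $\mu\neq0$.} Being
parallel and symmetric, each $S_\mu$ preserves $\cP$ and $\cP^\perp$.
Suppose that $S(x)|_{\cP^\perp}$ has degree $d\geq1$. For a suitable
fixed $z\in\R^m$, the parallel endomorphism $\sum_{|\mu|=d}z^\mu S_\mu$
of $\cP^\perp$ is non-zero. Its $2\times2$ minors vanish by
\eqref{constant}. So its image is a parallel line bundle in $\cP^\perp$,
contrary to \eqref{noflat}. It follows that $I$ is spanned by the
vectors $S_\mu W$ with $\mu\neq0$ and $W\in\R^m$.\medskip

\emph{Step 2: $C(X,Y,Y)=0$ for $X\in I$ and $Y\in\R^n$.} Fix $Y\in\R^n$
and $W\in\R^m$, and put $\psi(x)=\Rt(Y,\xi,\xi,Y)$. From
$\nt_WY=h(W,Y)\xi$ and $\nt_W\xi=-SW$ we find
$$W[\psi]=(\nt_W\Rt)(Y,\xi,\xi,Y)-g(x),\qquad\text{where }
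g(x)=2\,C(S(x)W,Y,Y).$$
This identity extends to $\R^m$, where $|\psi|$ and
$|(\nt_W\Rt)(Y,\xi,\xi,Y)|$ are bounded by some constant $\Lambda$.
Therefore
$$\left|\frac1s\int_0^sg(x+tW)\,dt\right|\leq\Lambda+\frac{2\Lambda}{s}
\qquad\text{for all }x\in\R^m,\ s>0.$$
The mean value on the left is a polynomial in $s$ which stays bounded as
$s\to\infty$. It is thus equal to its value $g(x)$ at $s=0$, and
$|g(x)|\leq\Lambda$. Hence the polynomial $g$ is constant. Since $C$ is
constant, this means that $C(S_\mu W,Y,Y)=0$ for $\mu\neq0$.\medskip

\emph{Step 3: $C=0$.} Each $\nabla_XS$ is symmetric with image in $I$,
so it vanishes on $I^\perp$. By \eqref{codazzi}, $C(X,Y,Z)=0$ if
$Z\in I^\perp$ or if $X,Y\in I^\perp$. As $C$ is skew-symmetric in $X$
and $Y$, only the case $X,Z\in I$ remains. Step 2 gives
$C(X,Y,Z)=-C(X,Z,Y)$, which is zero for $Y\in I^\perp$. It also shows
that $C$ is alternating on $I$, and then $C$ vanishes on $I$ by the
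first Bianchi identity.\medskip

\emph{Step 4.} Regard $h(x)$ as a polynomial on $\R^n$ which does not
depend on the last $n-m$ variables. By Step 3,
$\partial h_{jl}/\partial x_i$ is symmetric in all three indices, so
$h=\Hess f$ for a polynomial $f$, of degree at least $3$. Lemma
\ref{hessian} and \eqref{constant} now give \eqref{h}, with $u$ and $v$
linear functions on $\R^n$. Since $p$ is not constant and $h$ depends
only on $x_1,\dots,x_m$, we have $U\in\R^m$. Then also
$\tau V=SU-pU\in\R^m$. So $u$, and $v$ if $\tau\neq0$, are linear
combinations of $x_1,\dots,x_m$ and are defined on $M$. Both sides of
\eqref{h} are now polynomials in $x_1,\dots,x_m$ with parallel
coefficients. The coefficients agree at $q_0$, hence on all of $M$.
\end{proof}

\section{Higher order parallel hypersurfaces}

The following example, whose three-dimensional part is taken from
\cite{V}, shows that all polynomials $p$ and all constants $\tau$ occur
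in \eqref{h}.

\begin{example}\label{ex}
Let $\gamma$ be a curve in $\M^2(\kappa)$ with arc length $u$ and
geodesic curvature $p(u)$, and let $N$ be locally homogeneous. Then
$\gamma\times N\subset\M^2(\kappa)\times N$ has second fundamental form
$p(u)\,du\otimes du$.

On $\pi^{-1}(\gamma)\subset\M^3(\kappa,\tau)$, let $U$ be the horizontal
lift of $\gamma'$, and put $V=e_3$ and $\xi=U\times V$. If $p$ is measured
with respect to $\pi_*\xi$, then
$$\nt_UU=p\,\xi,\qquad\nt_UV=\nt_VU=\tau\,\xi,\qquad\nt_VV=0.$$
So $U$ and $V$ are parallel on the Hopf-cylinder, and the second
fundamental form of
$\pi^{-1}(\gamma)\times N\subset\M^3(\kappa,\tau)\times N$ is \eqref{h}.
In both cases $\nabla^kh=p^{(k)}(u)\,du^{\otimes(k+2)}$ for all $k\geq1$.
\end{example}

Conversely, let $M$ be as in Proposition \ref{normalform} and let
$q\in M$. We replace $M$ by a small connected embedded neighbourhood of
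$q$, lying in an open set as in Theorem \ref{AS}. Put
$$\cE=\mathrm{span}\{U,V,\xi\},\qquad\cD=\cE^\perp\subset TM.$$
The rank of $\cE$ is $2$ if $\tau=0$ and $3$ otherwise. Since $\cD$ is
$\nabla$-parallel and $S\cD=0$, both $\cD$ and $\cE$ are $\nt$-parallel
along $M$. Hence $\Rt(Y,Z)$ preserves them for $Y,Z\in TM$. Since $C=0$,
the remaining curvature operators satisfy
\begin{equation}\label{rho}
\Rt(Y,\xi)X=\rho(Y,X)\,\xi,\qquad Y\in TM,\ X\in\cD,
\end{equation}
where $\rho(Y,X)=\Rt(Y,\xi,X,\xi)$.

To a Killing field $K$ of $\M$ we associate the function
$b=\langle K,\xi\rangle$ on $M$ and three sections of $\cD^*$:
$$\alpha(X)=\langle A_KX,U\rangle,\qquad
\varepsilon(X)=\langle A_KX,V\rangle,\qquad
\beta(X)=\langle A_KX,\xi\rangle=X[b].$$
By \eqref{killing} and \eqref{rho}, the $\cE$-component of
$(\nt_YA_K)X$ is $b\,\rho(Y,X)\xi$. Thus, for all $Y\in TM$,
\begin{gather}
\nabla_Y\alpha=h(Y,U)\,\beta,\qquad
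\nabla_Y\varepsilon=h(Y,V)\,\beta,\label{k1}\\
b\,\rho(Y,\cdot)=\nabla_Y\beta+h(Y,U)\,\alpha+h(Y,V)\,\varepsilon.\label{k2}
\end{gather}

\begin{lemma}\label{rhozero}
The tensor $\rho$ vanishes. Hence all curvature operators of $\M$ at
points of $M$ preserve $\cD$ and $\cE$.
\end{lemma}

\begin{proof}
Call a tensor field $\cD$-parallel if it is annihilated by $\nabla_X$
for all $X\in\cD$. This property is preserved by $\nabla_U$ and
$\nabla_V$, and $h$ has it. Let $K$ be any Killing field. By \eqref{k1},
$\alpha$ and $\varepsilon$ are $\cD$-parallel. So is $\beta$, because
$p\beta=\nabla_U\alpha$ and $p(u)\neq0$ on a dense set. Then $\nabla\beta$
is $\cD$-parallel too, its only components being $\nabla_U\beta$ and
$\nabla_V\beta$. By \eqref{k2}, $b\rho$ is $\cD$-parallel.

Suppose that $\rho$ is nowhere zero on a non-empty connected open set
$\Omega$. We may assume that $p(u)p'(u)\neq0$ on $\Omega$. We first show
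that $\beta=0$ on $\Omega$. Otherwise, as $\beta=db|_\cD$, there are a
point of $\Omega$ with $b=b_0\neq0$ and a unit vector $X\in\cD$ at this
point with $\beta(X)\neq0$. The geodesic of $M$ with initial velocity $X$
stays tangent to $\cD$, and $b=b_0+\beta(X)t$ along it. In a parallel
frame we therefore have
$$(b_0+\beta(X)t)\,\rho(t)=b_0\,\rho(0)\neq0.$$
By Lemma \ref{continuation}, $\rho(t)$ extends analytically to $\R$, and
$t=-b_0/\beta(X)$ gives a contradiction.

So $\beta=0$ on $\Omega$ for every $K$. There, $\alpha$ and $\varepsilon$
are parallel and
\begin{equation}\label{k3}
b\,\rho(Y,\cdot)=h(Y,U)\,\alpha+h(Y,V)\,\varepsilon.
\end{equation}
Now fix $q'\in\Omega$ and choose $K$ with $K(q')=U(q')$. Then $b(q')=0$.
Since $h$ is non-degenerate on $\mathrm{span}\{U,V\}$ at $q'$, equation
\eqref{k3} shows that $\alpha$ and $\varepsilon$ vanish at $q'$, and
hence on $\Omega$. Using \eqref{k3} again, we get $b=0$ on $\Omega$. So
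$K$ is tangent to $\Omega$ and its flow preserves $\tr S=p(u)$. This is
impossible, since $K[p(u)]=p'(u)\neq0$ at $q'$.
\end{proof}

\begin{proposition}\label{splitting}
Near $q$, the space $\M$ is a Riemannian product $N_1\times N$ of locally
homogeneous spaces, with $TN_1=\cE$ along $M$, and $M=M_1\times N$ for a
hypersurface $M_1$ of $N_1$.
\end{proposition}

\begin{proof}
It suffices to extend $\cE$ to a parallel distribution near $q$. The
local de Rham theorem then splits $\M$, and $M$ splits accordingly
because it is everywhere tangent to $TN=\cD$. Choose a Killing field $K$
with $b(q)\neq0$. If $\alpha=\beta=\varepsilon=0$, then $A_K$ preserves
$\cD$, hence also $\cE$, and Lemma \ref{flow} gives the extension. Recall
that the left hand side of \eqref{k2} is now zero.\medskip

\emph{Case} (A): $\tau\neq0$. From \eqref{k1} we have
$\nabla_V\varepsilon=0$ and $\nabla_U\varepsilon=\tau\beta$, so
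$\nabla_V\beta=0$. Equation \eqref{k2} with $Y=V$ gives $\alpha=0$. Then
$\tau\beta=\nabla_V\alpha=0$, and \eqref{k2} with $Y=U$ gives
$\varepsilon=0$.\medskip

If $\tau=0$, then $\varepsilon=0$ by convention. Put
$\kappa=\Rt(U,\xi,\xi,U)$. By Lemma \ref{rhozero}, $\Rt$ is the sum of
its restrictions to $\cE$ and $\cD$. So the continuous function $\kappa$
is an eigenvalue of the Ricci tensor of $\M$, and hence is
constant.\medskip

\emph{Case} (B): $\tau=0$ and $\kappa\neq0$. Put
$c=\langle A_KU,\xi\rangle$. Since $\nt_YU$ is a multiple of $\xi$,
$\nt_Y\xi$ is a multiple of $U$ and $A_K$ is skew-symmetric, we obtain
$Y[c]=\Rt(Y,K,U,\xi)$ for $Y\in TM$. In other words, $dc=-\kappa b\,du$.
Hence $db\wedge du=0$, so $\beta=0$. Now \eqref{k2} gives $p\alpha=0$, and
thus $\alpha=0$.\medskip

\emph{Case} (C): $\tau=\kappa=0$. Let $\cF$ be the bundle spanned by all
$\nt$-parallel sections of $T\M|_M$. It contains $\cE$, because
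$\cos\theta\,U-\sin\theta\,\xi$ is parallel for every primitive
$\theta(u)$ of $p(u)$. A parallel section $\eta$ is annihilated by
$\Rt(Y,Z)$ for $Y,Z\in\cD$, since $\cD\subset TM$. As $\kappa=0$, it is
then annihilated by all curvature operators. By \eqref{killing},
$A_K\eta$ is parallel as well, so $A_K\cF\subseteq\cF$.

Lemma \ref{flow} extends $\cF$ to a parallel distribution. The extension
is made by isometries, so all curvature operators still annihilate it.
Hence it is spanned by parallel vector fields near $q$. Two of these
which span $\cE$ at $q$ do so along $M$, and they define the required
distribution.
\end{proof}

It remains to identify the factor $N_1$ when it has dimension three.

\begin{proposition}\label{three}
Let $M$ be a surface in a three-dimensional locally homogeneous space
$\M$, with $h$ as in Proposition \ref{normalform} and $\tau\neq0$. Then
$\M$ is locally isometric to a BCV space with non-zero second parameter,
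in such a way that $M$ corresponds to an open part of a Hopf-cylinder
over a curve with arc length $u$ and geodesic curvature $\pm p(u)$.
\end{proposition}

\begin{proof}
On no open part of $M$ is $\xi$ the restriction of an invariant unit
vector field $Z$, for then $p(u)=\tr S=-\dv Z$ would be constant. Since
$C=0$, the normal $\xi$ is an eigenvector of the Ricci tensor, and it
follows that its eigenvalue is not simple.

If the multiplicity is three, $\M$ has constant curvature. This
curvature is $\tau^2$ by \eqref{gauss}, because $M$ is flat and
$\det S=-\tau^2$. Example \ref{ex} provides a Hopf-cylinder in
$\M^3(4\tau^2,\tau)$ with the same first and second fundamental forms as
$M$. The two are locally congruent by the fundamental theorem for
surfaces in space forms.

If the multiplicity is two, the field $e$ of Lemma \ref{ricci} is tangent
to $M$. From $\nt_ee=0$ we get $\nabla_ee=0$ and $h(e,e)=0$. Therefore
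$$0=(\nabla_eh)(e,e)=p'(u)\langle e,U\rangle^3,$$
and we may assume that $e=V$ along $M$. Then $\nt_Ue=\tau\xi$, so
$\langle LU,U\rangle=0$. In case (b) of Lemma \ref{ricci}, this would
force $U$, and hence $\xi$, to be of the form $(\pm f_1\pm f_2)/\sqrt2$.
These fields are invariant, so this case is excluded. Thus $\M$ is
locally a BCV space with $e=e_3$, and its second parameter is non-zero
because $\nt e\neq0$. The surface is tangent to $e_3$, so it is locally a
Hopf-cylinder. Finally, $U$ is horizontal and $\nt_UU=p(u)\xi$, which
gives the assertion on the base curve.
\end{proof}

Combining the three propositions, we arrive at the classification.

\begin{theorem}\label{main}
A connected hypersurface of a locally homogeneous Riemannian manifold
$\M^{n+1}$, $n\geq2$, is $k$-parallel if and only if it is parallel or,
near each of its points and up to a local isometry of the ambient space,
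it is one of the following:
\begin{itemize}
\item[(i)] an open part of $\gamma\times N^{n-1}$ in
$\M^2(\kappa)\times N^{n-1}$;
\item[(ii)] an open part of $\pi^{-1}(\gamma)\times N^{n-2}$ in
$\M^3(\kappa,\tau)\times N^{n-2}$, with $\tau\neq0$.
\end{itemize}
Here $\kappa\in\R$, the factor $N$ is locally homogeneous, possibly a
point, and $\gamma$ is a polynomial spiral in $\M^2(\kappa)$ of degree
less than $k$.
\end{theorem}

\begin{proof}
These hypersurfaces are $k$-parallel by Example \ref{ex}. Conversely, if
$M$ is $k$-parallel and not parallel, we apply Proposition
\ref{normalform} to its universal covering and then Proposition
\ref{splitting} at an arbitrary point. If $\tau=0$, then $N_1$ is a
locally homogeneous surface, so it has constant curvature, and $M_1$ is a
curve with arc length $u$ and curvature $p(u)$. This is (i). If
$\tau\neq0$, Proposition \ref{three}, applied to $M_1\subset N_1$, gives
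(ii).
\end{proof}

Theorems \ref{dillen} and \ref{veken} are the special cases in which $\M$
is a real space form or a BCV space. The following consequence is
immediate.

\begin{corollary}\label{cor1}
A locally homogeneous space of dimension at least three admits a
non-parallel, higher order parallel hypersurface if and only if it is
locally isometric to some $\M^2(\kappa)\times N$ or
$\M^3(\kappa,\tau)\times N$. In particular, if it is locally irreducible
and of dimension at least four, all its higher order parallel
hypersurfaces are parallel.
\end{corollary}

The simply connected homogeneous 3-manifolds not covered by Theorems
\ref{dillen} and \ref{veken} are the Lie groups in the next corollary.
For $k=1$ we refer to \cite{IV1}, \cite{IV2} and \cite{MS}, where
explicit descriptions can be found. We include a short argument for that
case as well.

\begin{corollary}\label{cor2}
Let $G$ be a simply connected three-dimensional Lie group with a
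left-invariant metric whose isometry group has dimension three. A
connected surface in $G$ is $k$-parallel if and only if it is an open
part of a left coset of a two-dimensional Lie subgroup which is abelian
or totally geodesic.
\end{corollary}

\begin{proof}
On a coset of an abelian subgroup, the tangent left-invariant fields are
parallel and $h$ has constant components. So all the listed surfaces are
parallel.

Local Killing fields of $G$ extend globally \cite{No1}, so $G$ is not
locally isometric to a real space form or a BCV space. By Theorem
\ref{main}, a $k$-parallel surface $M$ is parallel, and $\xi$ is a Ricci
eigenvector. We claim that $\xi$ is locally the restriction of an
invariant, hence left-invariant, vector field. This is clear if its
eigenvalue is simple. Otherwise we are in case (b) of Lemma \ref{ricci},
with $e$ tangent to $M$ and $h(e,e)=0$. Write
$\xi=-\sin\theta f_1+\cos\theta f_2$ and $X=\cos\theta f_1+\sin\theta f_2$.
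Then $h(X,e)=\langle\nt_Xe,\xi\rangle$ differs from $-\sigma\sin2\theta$
by a constant. Since $\det S=-h(X,e)^2$ is constant, so is $\theta$, and
the claim follows.

Thus $M$ is an integral surface of a left-invariant distribution, that
is, an open part of a coset of a subgroup $H$. Suppose that $H$ is not
abelian. Its Lie algebra has an orthonormal basis with $[X,Y]=aY$,
$a\neq0$. Then $M$ has curvature $-a^2\neq0$, so the parallel tensor $S$
equals $\lambda\,\mathrm{id}$. By Koszul's formula,
$$[\xi,X]=\lambda X+\nu Y+c\,\xi,\qquad[\xi,Y]=-\nu X+\lambda Y+d\,\xi$$
for some constants $\nu,c,d$. The Jacobi identity reads
$(a-c)[\xi,Y]+d[\xi,X]=2a\lambda Y$. If $\lambda\neq0$, it gives $d=0$,
$c=-a$ and $\nu=0$. Then $[Z,W]=\ell(Z)W-\ell(W)Z$ for all $Z$ and $W$,
where $\ell=\langle aX+\lambda\xi,\cdot\rangle$. A Lie group with such a
bracket has constant curvature \cite[Example 1.7]{Mi}, which was
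excluded. Hence $\lambda=0$.
\end{proof}

In symmetric spaces, the whole problem reduces to the classification in
real space forms.

\begin{corollary}\label{cor3}
A $k$-parallel hypersurface of a locally symmetric space is locally of
the form $M_1\times N\subset N_1\times N$, where $N_1$ has constant
sectional curvature and $M_1$ is a $k$-parallel hypersurface of $N_1$.
\end{corollary}

\begin{proof}
We have $C=0$, by \eqref{codazzi} if $M$ is parallel and by Proposition
\ref{normalform} otherwise. So $\Rt(X,Y)\xi=0$ for $X,Y\in TM$. Decompose
$\M$ locally into a flat factor and non-flat irreducible factors. Suppose
that $\xi$ has a component $\xi'\neq0$ in a non-flat factor $N'$ and that
$\xi\neq\xi'$. Then $TM$ projects onto $TN'$, so all curvature operators
of $N'$ annihilate $\xi'$. This is impossible, since $N'$ is Einstein
with non-zero scalar curvature.

Hence $\xi$ is tangent to a single factor $N_1$, locally the same one by
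continuity, and $M=M_1\times N$. If $N_1$ is not flat, the tangent spaces
of $M_1$ are Lie triple systems because $C=0$, so $N_1$ has a totally
geodesic hypersurface. An irreducible symmetric space with this property
has constant curvature \cite{CN}.
\end{proof}

\end{document}
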